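\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FE}{{\normalfont\textsc{Far-Endpoint}}}
\newcommand{\HO}{{\normalfont\textsc{Handover}}}
\newcommand{\SP}{{\normalfont\textsc{Spine}}}

\title{\bf Discrete Truthful Heterogeneous Two-Facility Location:\\ Tight Bounds for Lines and Trees, and Below $2$ on All Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two different facilities must be placed at distinct nodes of a graph. The $n$ agents sit at distinct public nodes, and each pays her total distance from the facilities she privately approves. When every agent approves some facility, Kanellopoulos and Voudouris showed that the best approximation of the social cost by a deterministic strategyproof mechanism is $4/3$ on the line, and is between $3/2$ and $2$ on trees and on general graphs. We strengthen all three results. On the line, we give one mechanism for all $n$ that loses at most one additive unit and is $4/3$-approximate even if agents may approve nothing. This settles the original model of Serafino and Ventre. On trees, we show that the best ratio is exactly $3/2$. On arbitrary connected graphs, we show that $2$ is not the right answer: we achieve $2-1/115$ for all $n$, and $25/13+O(1/n)$ as $n$ grows. The exact ratio for arbitrary graphs remains open.
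\end{abstract}

\section{Introduction}
A planner who locates public facilities usually depends on reports from their future users, who will lie if it helps them. A mechanism is \emph{strategyproof} if lying never helps. Following Procaccia and Tennenholtz~\cite{PT}, the price of this requirement is measured by the \emph{approximation ratio}, the largest factor by which the social cost of the mechanism can exceed the optimum.

We study the discrete heterogeneous problem of Serafino and Ventre~\cite{SV}. The agents occupy distinct public nodes of a graph, each of them privately approves a subset of two facilities, and the facilities cannot share a node. In the original, \emph{unrestricted} model an agent may approve neither facility, and the upper bound obtained in~\cite{SV} for the line is $n-1$. Later work assumed that all agents are \emph{active}, meaning that they approve at least one facility. Under this assumption, Kanellopoulos and Voudouris~\cite{KV} obtained the optimal ratio $4/3$ on the line, an upper bound of $2$ on connected graphs, and a lower bound of $3/2$ on the claw $K_{1,3}$. Their work leaves two questions: \emph{Does the bound for the line need active agents, and where between $3/2$ and $2$ does the answer lie for other graphs?} We answer the first question, answer the second for trees, and rule out the value $2$ in general. See Table~\ref{tab:results}.

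\subsection{Our Contribution}

\begin{table}[t]
\centering
\begin{tabular}{llccl}
\toprule
Graph class & Model & Lower bound & Previous upper bound & Our upper bound\\
\midrule
Line & unrestricted & $4/3$~\cite{KVZ} & $n-1$~\cite{SV} & $4/3$ (Thm.~\ref{thm:line})\\
Trees & active & $3/2$~\cite{KV} & $2$~\cite{KV} & $3/2$ (Thm.~\ref{thm:tree})\\
Connected & active & $3/2$~\cite{KV} & $2$~\cite{KV} & $2-\frac1{115}$ (Thm.~\ref{thm:general})\\
\bottomrule
\end{tabular}
\caption{Approximation ratios of deterministic strategyproof mechanisms for the social cost. On connected graphs we also obtain $25/13+O(1/n)$.}
\label{tab:results}
\end{table}

The main mechanisms of~\cite{KV} confine the facilities to fixed disjoint sets of nodes, so both facilities may miss their medians. We instead let one facility push the other across an edge. An agent who causes such a push sees the second facility move away by one unit, and is compensated because the first facility moves closer by at least one unit.

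Our first result is for the line (Section~\ref{sec:line}). One facility goes to a median of its supporters. The other chooses an edge and takes the endpoint farther from the first. With two small corrections, this rule has social cost at most $\OPT+1$ and is optimal whenever $\OPT\le2$. The ratio $4/3$ follows, with no assumption on the approvals and no case distinction on $n$. For active agents the ratio is strictly below $4/3$ for every $n\ge6$.

We next consider trees (Section~\ref{sec:tree}). If some edge splits the agents evenly enough, we apply the same idea along a path of such edges. Otherwise, the facilities compete for a single node, which changes hands when the support of the first facility reaches a threshold. Both mechanisms are $3/2$-approximate, matching the lower bound on the claw.

Finally, on arbitrary graphs (Section~\ref{sec:general}), we use the threshold rule if some node is adjacent to most agents, and a partition built around two well-chosen nodes otherwise. The social cost is at most $\frac{25}{13}(\OPT+2)$. A separate argument for small $n$ gives a uniform ratio below $2$. This falls short of a tight bound, and we do not know whether $3/2$ is achievable on all graphs.

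\subsection{Related Work}
Strategyproof facility location goes back to Moulin~\cite{Moulin} for the line and to Schummer and Vohra~\cite{SchV} for networks; Chan et al.~\cite{survey} survey the approximation literature. For our problem on the line, Serafino and Ventre~\cite{SV} proved deterministic bounds of $9/8$ and $n-1$, and gave an optimal randomized mechanism. Kanellopoulos, Voudouris and Zhang~\cite{KVZ} raised the lower bound to $4/3$ and gave a $17/4$-approximation for active agents.

The closest work is~\cite{KV}. From it we borrow the monotonicity of restricted medians, the use of parity classes, and the independent-set mechanism, whose analysis we sharpen in Section~\ref{sec:small}. Resolving a collision by a one-step move already occurs in the \textsc{TwoExtremes} mechanism of~\cite{SV}. The priority rule in Section~\ref{sec:small} is in the spirit of the three-agent mechanisms of~\cite{KVZ,KV}.

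\section{Model and Preliminaries}
Let $G=(V,E)$ be a finite connected graph with at least two nodes and shortest-path distance $d$. A set $N$ of $n$ agents occupy distinct public nodes, and we identify each agent with her node. Each agent reports which of the facilities $F_1,F_2$ she approves. We write a profile as $(S,T)$, where $S$ and $T$ are the sets of agents that approve $F_1$ and $F_2$. In the \emph{unrestricted} model all pairs are allowed. In the \emph{active} model, $S\cup T=N$.

A mechanism maps each profile to locations $(z_1,z_2)$ with $z_1\neq z_2$. It may depend on $G$ and on the positions of the agents. An agent's cost is the sum of her distances from the facilities she truly approves, and the mechanism is strategyproof if no agent can lower her cost by changing her report. With $c(z,S)=\sum_{i\in S}d(i,z)$, the social cost is
\[
\SC=c(z_1,S)+c(z_2,T),
\]
and $\OPT$ is its minimum over $z_1\ne z_2$. We use three known results for the active model.
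\begin{itemize}[nosep]
\item No deterministic strategyproof mechanism has ratio below $4/3$ on the fully occupied three-node line~\cite{KVZ}. This bound carries over to the unrestricted model.
\item No such mechanism has ratio below $3/2$ on the fully occupied claw~\cite{KV}.
\item For $n\le2$, the \textsc{Serial-Lex} mechanism is strategyproof and optimal on every connected graph~\cite[Section~4.1.1]{KV}.
\end{itemize}

Let $f(S)=\min_z c(z,S)$, and call the minimizers the \emph{medians} of $S$. Every node is a median of $\varnothing$. The \emph{losses} of the two facilities are $\lambda_1=c(z_1,S)-f(S)$ and $\lambda_2=c(z_2,T)-f(T)$. Since agents occupy distinct nodes, $f(S)\ge|S|-1$. Equality holds exactly when $S$ is a \emph{star}, by which we mean that one member, its center, is adjacent to all other members. Hence
\[
\OPT\ge f(S)+f(T),
\]
and the right-hand side is at least $n-2$ in the active model. If $y$ is adjacent to a median $h$ of $S$, then $c(y,S)\le f(S)+|S|$. If $y$ is moreover closer than $h$ to some member of $S$, then
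\begin{equation}\label{eq:step}
c(y,S)\le f(S)+|S|-2.
\end{equation}

For $D\subseteq V$, the \emph{restricted median} $g_D(S)$ is the first minimizer of $c(\cdot,S)$ over $D$ in a fixed order of the nodes. We write $S+i$ for $S\cup\{i\}$, where $i\notin S$. A location rule $\phi$ is \emph{monotone} if always $d(i,\phi(S+i))\le d(i,\phi(S))$. The next lemma is a strict form of the monotonicity lemma of~\cite{KV}.

\begin{lemma}\label{lem:mono}
If $g_D(S+i)\ne g_D(S)$, then $d(i,g_D(S+i))\le d(i,g_D(S))-1$. Hence $g_D$ is monotone, and it stays monotone if one fixed output node is replaced by a fixed neighbor.
\end{lemma}
\begin{proof}
Let $z=g_D(S)$ and $z'=g_D(S+i)$. Then $c(z,S)\le c(z',S)$ and $c(z',S+i)\le c(z,S+i)$. If $z\ne z'$, one of these is strict because the order is fixed. Adding them gives $d(i,z')<d(i,z)$. The replacement changes at most one of these two distances, by at most one.
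\end{proof}

Our strategyproofness proofs rely on the following criterion.

\begin{lemma}\label{lem:sp}
A mechanism with locations $z_1(S)$ and $z_2(S,T)$ is strategyproof if
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $z_1$ is monotone;
\item $z_2(S,\cdot)$ is monotone for every $S$; and
\item for every $i\in T\setminus S$,
\[
0\le d(i,z_2(S+i,T))-d(i,z_2(S,T))\le d(i,z_1(S))-d(i,z_1(S+i)).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
An agent who approves only $F_1$ is truthful by (a). Suppose that $i$ approves $F_2$. By (b), adding $F_2$ to any report does not hurt her, so it suffices to compare the reports $\{F_2\}$ and $\{F_1,F_2\}$. If she approves only $F_2$, the first inequality of (c) favors the truth. If she approves both, the second does. An agent who approves nothing always has cost zero.
\end{proof}

We will use the following \HO{} mechanism twice. Its parameters are an edge $vw$, a set $\Pi$ of \emph{voters} who are all closer to $v$ than to $w$, an integer $t$, a monotone rule $\phi$, and a restricted median rule $g$.
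\begin{itemize}[nosep]
\item If $|S\cap\Pi|<t$ (a \emph{low} profile), it outputs $(\phi(S),g(T))$.
\item If $|S\cap\Pi|\ge t$ (a \emph{high} profile), it outputs $(v,g(T))$ when $g(T)\ne v$, and $(v,w)$ otherwise.
\end{itemize}
Feasibility on low profiles must be checked in each application.

\begin{lemma}\label{lem:handover}
\HO{} is strategyproof if $d(i,\phi(S))>d(i,v)$ whenever $|S\cap\Pi|=t-1$ and $i\in\Pi\setminus S$.
\end{lemma}
\begin{proof}
Condition (b) follows from Lemma~\ref{lem:mono}. Conditions (a) and (c) are immediate unless adding $i$ to $S$ turns a low profile into a high one. In that case $i$ is a voter and $F_1$ moves at least one unit closer to her. Facility $F_2$ either stays, or moves from $v$ to $w$, one unit away from her.
\end{proof}

Finally, suppose that $G$ is a tree. Deleting an edge $ab$ leaves two \emph{sides}; let $S_a,S_b$ count the members of $S$ on them. Then $c(b,S)-c(a,S)=S_a-S_b$, and $c(\cdot,S)$ is convex along every path. It follows that the medians form a connected set, that they all lie on the side of $a$ if $S_a>S_b$, and that they include both $a$ and $b$ if $S_a=S_b$. The \emph{far endpoint} of an edge is the one on the side not containing $F_1$.

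\begin{lemma}\label{lem:far}
On a tree, let $z_1=g_V(S)$, and let $z_2$ be the far endpoint of an edge that does not depend on $S$. Then condition \textup{(c)} holds.
\end{lemma}
\begin{proof}
Let the edge be $ab$, with $i$ on the side of $a$. If $g_V(S)$ is on that side, then $S_a\ge S_b$. So $g_V(S+i)$ is there too, and $F_2$ stays. Otherwise $F_2$ is at $a$. It can move to $b$ only if $F_1$ moves, and then $F_1$ gets at least one unit closer to $i$ by Lemma~\ref{lem:mono}.
\end{proof}

\section{Line Graph: $4/3$ for Unrestricted Approvals}\label{sec:line}
In this section $V=\{1,\dots,m\}$ is a line and agents may approve nothing.

\begin{theorem}\label{thm:line}
On the line, in the unrestricted model, there is a deterministic strategyproof mechanism with $\SC\le\OPT+1$ on all profiles and $\SC=\OPT$ whenever $\OPT\le2$. Its approximation ratio is therefore at most $4/3$, which is best possible.
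\end{theorem}

On a line $f(S)\ge\lfloor|S|^2/4\rfloor$. So for active agents $\OPT\ge(n^2-4)/8$, and for $n\ge6$ the ratio is at most $1+8/(n^2-4)\le5/4$.

\subsection{The \textsc{Far-Endpoint} Mechanism}
Let $g(S)$ be the rightmost median of $S$; in particular, $g(\varnothing)=m$. Call a profile \emph{special} if $|T|=1$, or if $T$ consists of three consecutive nodes and $|S|\le1$. The \FE{} mechanism sets $z_1=g(S)$ and $y=g(T)$, and places $F_2$ as follows.
\begin{enumerate}[label=(\roman*),nosep]
\item If $|T|$ is even, $z_2$ is the far endpoint of the edge $\{y-1,y\}$.
\item If $|T|$ is odd and the profile is not special, $z_2$ is the far endpoint of $\{y,y+1\}$.
\item If the profile is special, $z_2=y$ unless $z_1=y$. In that case $z_2=y+1$, or $z_2=y-1$ if $y=m$.
\end{enumerate}
The edges in (i) and (ii) exist, and $z_2\ne z_1$ in all cases.

\begin{lemma}\label{lem:fe}
\FE{} is strategyproof.
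\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:sp}. Condition (a) is Lemma~\ref{lem:mono}. For (b), fix $S$. Let $y,z$ be the rightmost median and the location of $F_2$ for $T$, and let $y',z'$ be those for $T+i$. If $T=\varnothing$, then $z'$ is a closest node to $i$ other than $z_1$. Otherwise, we show that $z'$ lies weakly between $z$ and $i$.
\begin{itemize}
\item $|T|$ is even and $i>y$. Then $y'=y$ and $z\le y\le z'\le y+1\le i$.
\item $|T|$ is even and $i<y$. Then $i\le y'\le z'\le y'+1\le y$. We could have $z'>z$ only if $z'=y'+1=y$. But then $z_1\le y'<y$, so $z=y$.
\item $|T|$ is odd and $i<y$. Then $y'=y$ and $i\le y-1\le z'\le y$. Either $z\ge y$, or $z_1=y=m$ and $z=z'=y-1$.
\item $|T|$ is odd and $i>y$. Then $y\le y'-1\le z'\le y'\le i$. We could have $z'<z$ only if $z=y+1=y'$. But then $z_1\le y<y'$, so $z'=y'$.
\end{itemize}

For (c), let $i\in T\setminus S$. If $(S,T)$ is not special, neither is $(S+i,T)$, and Lemma~\ref{lem:far} applies. If both are special, then $T=\{i\}$, or $T$ is a triple and $S=\varnothing$. In either case $F_2$ moves only if $i=y$ and $F_1$ arrives at $y$. Then $F_2$ moves one unit away from $i$ and $F_1$ moves strictly closer.

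The remaining case is $T=\{y-1,y,y+1\}$ and $S=\{j\}$. If $j>i$, then $F_1$ stays at $j\ge y$. Rules (ii) and (iii) agree when $z_1\ge y$, so $F_2$ stays as well. If $j<i$, then $F_1$ moves from $j$ to $i$. Facility $F_2$ starts at an endpoint of $\{y,y+1\}$ and ends at the endpoint farther from $i$, so (c) holds again.
\end{proof}

\subsection{Exceptional Profiles}
Call a profile \emph{exceptional} if $T=\{j\}$, $|S|\in\{0,2\}$ and $g(S)=j$. Our mechanism $M$ outputs $(j-1,j)$ on these profiles and follows \FE{} on all others.

\begin{lemma}\label{lem:M}
Mechanism $M$ is strategyproof.
\end{lemma}
\begin{proof}
Fix the reports of all agents but one. By Lemma~\ref{lem:fe}, we may assume that some report of this agent produces an exceptional profile $(S,\{j\})$.

Suppose that the agent is $j$. Then nobody else approves $F_2$, and at most one other agent, to the left of $j$, approves $F_1$. If $j$ reports a single facility, it is placed at $j$. If she reports both, their total distance from her is $1$. So the truth gives her the least possible cost.

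Now suppose that the agent is $i\ne j$. The exceptional profile arises from exactly one of her reports, which is $\{F_1\}$ or $\varnothing$.
\begin{itemize}
\item The report is $\{F_1\}$. Then $S=\{i,j\}$ with $i<j$. Every other report puts $F_1$ at $j$, which is farther from her than $j-1$. So she does not leave the exceptional profile if it is truthful. If she approves $F_2$, the truth yields $(j,j-1)$, which is at least as good for her as $(j-1,j)$.
\item The report is $\varnothing$. Approving $F_1$ puts it at the median of $S+i$, which lies in $[i,j-1]$ if $i<j$ and equals $j$ if $i>j$. Approving $F_2$ puts it weakly between $i$ and $j$. So under the truth, each facility she approves is at least as close as under $(j-1,j)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
By Lemma~\ref{lem:M}, it remains to bound the cost of $M$. Facility $F_1$ is always at a median of $S$. Facility $F_2$ is at a median of $T$, unless $|T|$ is odd and $F_2$ is one step from the median, which costs exactly one unit. Hence $\SC\le f(S)+f(T)+1\le\OPT+1$.

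Suppose that $\OPT\le2$ and that $F_2$ is not at a median. Since $f(S)+f(T)\le2$ and $|T|$ is odd, the profile is special and $|S|\le3$. Thus $g(S)=y$. If $|S|$ were even, then either $|T|=1$ and the profile would be exceptional, or $|T|=3$ and $g(S)=g(\varnothing)=m\ne y$. So $|S|$ is odd, and $y$ is the unique median of both sets. Therefore $\OPT\ge f(S)+f(T)+1=\SC$.
\end{proof}

\section{Trees: An Optimal $3/2$ Bound}\label{sec:tree}
From now on all agents are active.

\begin{theorem}\label{thm:tree}
On every tree there is a deterministic strategyproof mechanism with approximation ratio at most $3/2$. This is best possible for the class of trees.
\end{theorem}

The lower bound is the one on the claw. For the upper bound, we assume $n\ge4$ and treat smaller instances in Section~\ref{sec:three}. Call an edge \emph{central} if each of its sides holds more than $n/3$ agents. An edge between two central edges is central, and three central edges cannot share a node. So the central edges, if any, form a path.

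If there is no central edge, orient every edge towards its side with more agents, and let $v$ be a sink. The components of $G-v$ are the \emph{branches}, and each holds at most $n/3$ agents. Let $W$ be a branch with the most agents, let $\mu$ be their number, and let $w$ be the neighbor of $v$ in $W$. Exactly one of the following holds.
\begin{enumerate}[label=(\Alph*),nosep]
\item There is a central edge.
\item There is no central edge and $\mu\ge(n+2)/4$.
\item There is no central edge and $\mu\le(n+1)/4$.
\end{enumerate}

\subsection{The \textsc{Spine} Mechanism for Cases (A) and (B)}
In case (A), the \emph{spine} is the path of central edges. In case (B), it is the single edge $vw$, and we put $w$ first in the tie-breaking order. The \SP{} mechanism sets $z_1=g_V(S)$ and places $F_2$ as follows.
\begin{itemize}[nosep]
\item If no median of $T$ is on the spine, then $z_2=g_V(T)$.
\item Otherwise, it picks the spine edge $ab$ minimizing $c(a,T)+c(b,T)$, breaking ties by a fixed order, and $z_2$ is the far endpoint of this edge.
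\end{itemize}
By convexity, one endpoint of the chosen edge is a median of $T$.

\begin{lemma}
\SP{} is feasible and strategyproof.
\end{lemma}
\begin{proof}
Every component $H$ left by deleting the spine nodes holds at most $n/3$ agents. This is clear in case (B). In case (A), the edge attaching $H$ is not central, while its other side contains a whole side of a central edge.

A collision could occur only inside such an $H$. Then $H$ would hold at least half of $S$ and more than half of $T$. As $S\cup T=N$, the number of agents outside $H$ would be less than twice the number inside, a contradiction.

Conditions (a) and (c) follow from Lemmas~\ref{lem:mono} and~\ref{lem:far}. For (b), compare $T$ and $T+i$.
\begin{itemize}
\item Neither has a median on the spine. Then Lemma~\ref{lem:mono} applies.
\item Both do. If the edge is unchanged, so is $z_2$. If it changes, the argument of Lemma~\ref{lem:mono} shows that $d(i,a)+d(i,b)$ strictly decreases. The two distances from $i$ to the endpoints of an edge are consecutive integers. So each new endpoint is at least as close to $i$ as each old one.
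\item Exactly one does. Let $a$ be a median endpoint of its edge, and let $z$ be the location chosen for the other set. If $a$ belongs to $T$, then $c(a,T)\le c(z,T)$ and $c(z,T+i)<c(a,T+i)$, so $d(i,z)\le d(i,a)-1$. If $a$ belongs to $T+i$, then likewise $d(i,a)\le d(i,z)-1$. In both cases, monotonicity survives replacing $a$ by the other endpoint.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
The approximation ratio of \SP{} is at most $3/2$.
\end{lemma}
\begin{proof}
We have $\lambda_1=0$. If $\lambda_2>0$, then $F_2$ is at the endpoint $b$ of a spine edge $ab$, the node $a$ is a median of $T$, and $z_1$ is on the side of $a$. Thus $\lambda_2=T_a-T_b$ and $S_a\ge S_b$. Let $n_a,n_b$ count the agents on the two sides.

Every node on the side of $b$, except $b$ itself, is at distance at least $2$ from the side of $a$. Hence
\[
f(S)\ge S_a+2S_b-2\qquad\text{and}\qquad f(T)\ge T_a+T_b-1.
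\]
Using $S_b+T_b\ge n_b$ and $T_a\le n_a$, we obtain
\[
\OPT-2\lambda_2\ \ge\ (S_a-S_b)+3n_b-3-n_a .
\]
In case (A), and in case (B) with $a=w$, we have $n_a\le2n_b-1$ and $n_b\ge2$, so the right-hand side is non-negative. In case (B) with $a=v$, we have $n_a\le3n_b-2$. Here $w$ is not a median of $S$, since it wins all ties. So $S_a>S_b$, and the right-hand side is again non-negative.
\end{proof}

\subsection{The \textsc{Handover} Mechanism for Case (C)}
We run \HO{} on the edge $vw$ with voters $\Pi=N\setminus W$. The rule $g$ is $g_V$ with $v$ \emph{first} in the order. The rule $\phi$ is $g_V$ with $v$ \emph{last} in the order and with the output $v$ replaced by $w$. It is monotone by Lemma~\ref{lem:mono}. We set $t=\max\{3,\lceil n/2\rceil\}$. Since $2\mu\le\lceil n/2\rceil$, and $\mu=1$ when $n=4$, we have
\begin{equation}\label{eq:t}
2\mu\le t\le n-2\mu+1.
\end{equation}

\begin{lemma}\label{lem:tree-ho}
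If $\mu\le n/3$ and \eqref{eq:t} holds, this mechanism is feasible and strategyproof.
\end{lemma}
\begin{proof}
Suppose that $\phi(S)=g(T)$ on a low profile. This node is not $v$, so it lies in a branch $H$. As $v$ is not a median of $T$, the branch $H$ holds more than half of $T$. If $\phi(S)$ is a median of $S$, then $H$ also holds at least half of $S$, and hence more than $n/3$ agents, which is impossible. Otherwise $H=W$ and $|T\cap\Pi|\le\mu-1$. Then $|S\cap\Pi|\ge n-2\mu+1\ge t$, so the profile is not low.

To apply Lemma~\ref{lem:handover}, let $|S\cap\Pi|=t-1$ and $i\in\Pi\setminus S$. It suffices to show that $i$ is outside the branch $H$ containing $\phi(S)$. This is clear if $H=W$. Otherwise $\phi(S)$ is a median, so $|S\cap H|\ge(t-1)/2>\mu-1$. Then $S$ contains every agent of $H$, and $i\notin H$.
\end{proof}

\begin{lemma}
In case \textup{(C)}, the approximation ratio of this mechanism is at most $3/2$.
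\end{lemma}
\begin{proof}
For a set $X$ of agents, let $\beta_X\le\mu$ be the largest number of its members in one branch, and let $\ell_X=|X|-2\beta_X$. The node $v$ is a median of $X$ if and only if $\ell_X\ge0$. In that case every other node costs at least $f(X)+\ell_X$. Moreover, $f(X)\ge|X|+\beta_X-2$, because each branch has only one node adjacent to $v$.

\medskip\noindent{\bf Low profiles.}
Here $\lambda_2=0$. If $\lambda_1>0$, then $v$ is the unique median of $S$ and $\lambda_1=|S\cap\Pi|-|S\cap W|\le t-1$. We are done if $2\lambda_1\le n-2$. Otherwise $\lambda_1=|S|=t-1$, and either $n=4$ or $n$ is odd. For $n=4$ this gives $|S|=2$, but a pair has no unique median. For odd $n$ it gives $|T|\ge(n+1)/2\ge2\mu$, so $v$ is also a median of $T$. Then $\OPT\ge c(v,N)\ge n-1=2\lambda_1$.

\medskip\noindent{\bf High profiles.}
Since $|S|\ge t\ge2\mu$, we have $\lambda_1=0$. If $\lambda_2>0$, then $v$ is a median of both sets, and $\lambda_2=T_\Pi-T_W$ with $T_\Pi=|T\cap\Pi|$ and $T_W=|T\cap W|$. Some facility must avoid $v$, so $\OPT\ge f(S)+f(T)+\ell$, where $\ell=\min\{\ell_S,\ell_T\}\ge0$. Consequently,
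\[
3\,\OPT-2\,\SC\ \ge\ f(S)+f(T)+3\ell-2\lambda_2\ \ge\ |S|+3T_W-T_\Pi+\beta_S+\beta_T-4+3\ell .
\]
Call the last expression $\Phi$. Note that $|S|+T_W\ge t+\mu$ and $\beta_S\ge1$. If $\ell=\ell_T$, then $T_\Pi\le\ell+2\beta_T$, and so
\[
\Phi\ge t+\mu-\beta_T+\beta_S-4\ge t-3\ge0 .
\]
If $\ell=\ell_S$, then $T_\Pi\le n-\mu$ gives
\[
\Phi\ge t+3(t+\mu)-(n-\mu)-5\mu-4=(2t-n)+(t-3)+(t-\mu-1)\ge0 .\qedhere
\]
\end{proof}

\subsection{Instances with at Most Three Agents}\label{sec:three}
For $n\le2$ we use \textsc{Serial-Lex}. Let $n=3$. If the agents lie on one path, we apply Theorem~\ref{thm:line} to that path. This restriction does not change $\OPT$. Indeed, project an optimal outcome onto the path. If the projections collide, then one facility was off the path, and it can move to an adjacent path node without exceeding its original distance from any agent.

Otherwise, there is an empty node $v$ with the three agents in different branches. We use the mechanism of case (C) with $\mu=1$ and $t=2$, to which Lemma~\ref{lem:tree-ho} applies. On a low profile $|S|\le2$, so $v$ is not the unique median of $S$ and there is no loss. On a high profile $\lambda_1=0$ and $\lambda_2\le2$. If $\lambda_2>0$, both sets have at least two members, so $\OPT\ge4$. This completes the proof of Theorem~\ref{thm:tree}.

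\section{General Graphs}\label{sec:general}

\begin{theorem}\label{thm:general}
On every connected graph there is a deterministic strategyproof mechanism with approximation ratio at most $2-1/115$. There is also one with $\SC\le\frac{25}{13}(\OPT+2)$ on all profiles.
\end{theorem}

Sections~\ref{sec:nohub} and~\ref{sec:hub} prove the second statement, and Section~\ref{sec:small} deduces the first. Call a node a \emph{hub} if more than $3n/4$ agents are within distance $1$ of it. Given a profile, fix medians $h$ of $S$ and $h'$ of $T$, and let
\[
d_i=\max\{1,d(i,h)\},\qquad e_i=\max\{1,d(i,h')\},\qquad K=\sum_{i\in S}d_i+\sum_{i\in T}e_i .
\]
Then $K\le\OPT+2$, so it suffices to prove $\SC\le\frac{25}{13}K$.

\subsection{Instances without a Hub}\label{sec:nohub}
For two \emph{roots} $u,v$, possibly equal, the \emph{depth} of a node is its distance from $\{u,v\}$. Choose the roots to minimize $\sum_{i\in N}\max\{1,\operatorname{depth}(i)\}$. If the only neighbor of one root is the other root, replacing the former by the latter preserves this sum. So we may assume that each root has a neighbor of depth $1$.

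The mechanism places $F_1$ at the restricted median of $S$ among the nodes of odd depth, and $F_2$ at the restricted median of $T$ among the nodes of even depth. It is feasible, and it is strategyproof by Lemmas~\ref{lem:mono} and~\ref{lem:sp}.

\begin{lemma}
If there is no hub, this mechanism satisfies $\SC\le\frac{25}{13}K$.
\end{lemma}
\begin{proof}
Let $q=|S|+|T|\ge n$, $\varepsilon_1=\sum_{S}(d_i-1)$, $\varepsilon_2=\sum_T(e_i-1)$ and $\varepsilon=\varepsilon_1+\varepsilon_2$. Then $K=q+\varepsilon$. Define the \emph{saving} $\sigma$ by $c(z_2,T)=\sum_T(e_i+1)-\sigma$. Every node is within distance $1$ of each domain, so $\sigma\ge0$ and $\SC\le K+q-\sigma$. We claim that $\sigma\ge q/12-\varepsilon$. This proves the lemma, since then
\[
q-\sigma\le q-\tfrac{12}{13}\left(\tfrac q{12}-\varepsilon\right)=\tfrac{12}{13}K .
\]

We may assume $\varepsilon<q/12$. As $h$ is not a hub, $|S|\le3n/4+\varepsilon_1$. Hence $|T|\ge q/4-\varepsilon_1>2\varepsilon$, and it is enough to show that $\sigma\ge(|T|-2\varepsilon)/3$.

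The pair $h,h'$ was a possible choice of roots, with sum at most $n+\varepsilon$. So at most $\varepsilon$ agents have depth $2$ or more. At most $\varepsilon_2$ members of $T$ have $e_i\ge2$. Some member of $T$ has neither property, and thus $h'$ has depth at most $2$. If its depth is even, then $\sigma\ge|T|$. So assume, by symmetry, that $h'$ is adjacent to $v$.

Let $a$ members of $T$ be within distance $1$ of $v$, and let $b$ further members be within distance $1$ of $u$. Then $a+b\ge|T|-\varepsilon$. Comparing $z_2$ with $v$ gives $\sigma\ge a$. If $d(h',u)\ge3$, then $b\le\varepsilon_2$, and so $\sigma\ge|T|-2\varepsilon$. Otherwise $c(u,T)\le\sum_Te_i+2(|T|-b)$, which gives $\sigma\ge2b-|T|$. Therefore $3\sigma\ge2a+2b-|T|\ge|T|-2\varepsilon$.
\end{proof}

\subsection{Instances with a Hub}\label{sec:hub}
Let $v$ be a hub, and now let depth mean distance from $v$. Let $C$ be the set of agents of depth at most $1$ and $R=N\setminus C$. Put $p=|C|>3n/4$ and $r=|R|<n/4$. Let $w$ be a neighbor of $v$ that minimizes $c(w,R)$, and define
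\[
D_1=\{w\}\cup\{z:\operatorname{depth}(z)\in\{4,6,8,\dots\}\},\qquad D_2=V\setminus D_1 .
\]
We run \HO{} on the edge $vw$ with
\[
\phi=g_{D_1},\qquad g=g_{D_2},\qquad \Pi=\{i\in C:d(i,w)>d(i,v)\},\qquad t=\lfloor3n/8\rfloor+1 .
\]
The domains are disjoint, so the outcome is feasible. Every voter is strictly closer to $v$ than to any node of $D_1$, so Lemma~\ref{lem:handover} gives strategyproofness.

\begin{lemma}
This mechanism satisfies $\SC\le\frac{25}{13}K$.
\end{lemma}
\begin{proof}
Let $\gamma=12/13$ and $\eta=1/13$, and write $S_C=|S\cap C|$ and $T_C=|T\cap C|$. We must show that $E_1+E_2\le0$, where
\[
E_1=\sum_{i\in S}\bigl(d(i,z_1)-(1+\gamma)d_i\bigr),\qquad E_2=\sum_{i\in T}\bigl(d(i,z_2)-(1+\gamma)e_i\bigr).
\]
We will repeatedly use $S_C+T_C\ge p$. We take $h'=v$ if $v$ is a median of $T$. First, we claim that
\begin{equation}\label{eq:E2}
z_2=g(T)\quad\Longrightarrow\quad E_2\le\eta r-\gamma T_C .
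\end{equation}
To see this, compare $g(T)$ with $h'$ if $h'\in D_2$, with $v$ if $h'=w$, and otherwise with a neighbor of $h'$ of smaller depth. In each case a member of $R$ contributes at most $1-\gamma e_i\le\eta$. A member of $C$ contributes at most $-\gamma$: she pays at most $e_i$ in the first two cases, and has $e_i\ge3$ in the third.

\medskip\noindent{\bf Low profiles.}
By \eqref{eq:E2}, it suffices to show that $E_1\le B-\gamma S_C$ for some $B\le35n/52$, because $\gamma p-\eta r\ge35n/52$.

If $h$ has depth at least $4$, then $D_1$ has a node within distance $1$ of $h$. The calculation just made then gives $B=\eta r$.

Otherwise we compare $z_1$ with $w$. Let $s=|S\cap R|$, and let $y$ be a neighbor of $v$ closest to $h$. Since $c(w,R)\le c(y,R)$ and $d(w,y)\le2$,
\begin{equation}\label{eq:exchange}
c(w,S\cap R)\le c(y,S\cap R)+2(r-s)\le\sum_{i\in S\cap R}d_i+s\cdot d(y,h)+2(r-s).
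\end{equation}
If $h$ has depth $3$, then $d(y,h)=2$, and each member of $S\cap C$ pays at most $2\le d_i$ at $w$. So we can take $B=2r<n/2$.

If $h$ has depth at most $2$, then $d(y,h)\le1$. The quantity $c(w,S\cap R)-\sum_{S\cap R}d_i$ is at most $2r-s$ by \eqref{eq:exchange}, and at most $3s$ because $d(w,h)\le3$. It is therefore at most their average, $r+s$. A member of $S\cap C$ pays at most $d_i+1$ at $w$ if she is a voter, and at most $d_i$ otherwise. Hence $E_1\le3n/8+r+s-\gamma|S|$, and we can take $B=3n/8+(1+\eta)r<67n/104$.

\medskip\noindent{\bf High profiles.}
Now $z_1=v$ and $S_C>3n/8>r$. Let $k=\max\{0,\operatorname{depth}(h)-2\}$. A member of $S\cap R$ pays at most $d_i+2+k$, so she contributes at most $1+\eta+k$ to $E_1$. A member of $S\cap C$ pays at most $1$ and has $d_i\ge1+k$, so she contributes at most $-\gamma-k$. Since $S_C>r$,
\[
E_1\le(1+\eta)r-\gamma S_C .
\]
If $z_2=g(T)$, or if $z_2=w=h'$, then $E_2\le\eta r-\gamma T_C$ and $E_1+E_2\le(1+2\eta)r-\gamma p<0$. Otherwise $g(T)=v$ and $z_2=w\ne h'$, and there are two cases.
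\begin{itemize}
\item $h'\in D_2$. Then $v$ is a median of $T$, so $h'=v$. Each member of $T$ contributes at most $1-\gamma e_i$, which equals $\eta$ on $C$ and is negative on $R$. Thus
\[
E_1+E_2\le r+\eta n-\gamma S_C<\left(\tfrac14+\tfrac1{13}-\tfrac9{26}\right)n<0 .
\]
\item $h'\in D_1\setminus\{w\}$. As $h'$ has a neighbor in $D_2$, we have $c(w,T)\le c(v,T)+|T|\le\sum_T(e_i+2)$. Members of $C$ have $e_i\ge3$, so $E_2\le(1+\eta)r-(3\gamma-2)T_C$. Thus $E_1+E_2\le\frac{28}{13}r-\frac{10}{13}p<0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Instances with Few Agents}\label{sec:small}
For small $n$ the additive term above is too costly, and it is better to save a single unit.

\begin{lemma}\label{lem:small}
On every connected graph with $n\ge3$ agents, there is a deterministic strategyproof mechanism with $\lambda_1+\lambda_2\le\min\{f(S)+f(T)-1,\,2n-2\}$ on all profiles.
\end{lemma}
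\begin{proof}
We choose between two mechanisms according to the public positions.

\medskip\noindent{\bf Case 1: some agent is adjacent to all but at most one of the other agents.}
Let $j$ be an agent adjacent to the most agents. If $j$ approves one facility, place it at $j$, and place the other at its restricted median in $V\setminus\{j\}$. If $j$ approves both, place $F_1$ at $j$, and place $F_2$ at its restricted median among the neighbors of $j$. Agent $j$ gets her least possible cost, and the other agents face domains that they cannot affect. So the mechanism is strategyproof. By symmetry, assume that $F_1$ is at $j$.

Consider any set $X\ni j$ of agents. If all other members are adjacent to $j$, then $j$ is a median. Otherwise $X$ contains exactly one non-neighbor $x$, and $c(j,X)=d(j,x)+|X|-2$. At any node, $j$ and $x$ together pay at least $d(j,x)$. The other members pay at least $|X|-2$, or at least $|X|-3$ if the node is one of them. So either $j$ is a median, or a neighbor of $j$ is a median and $c(j,X)-1=f(X)\ge2$.

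It follows that $\lambda_1\le1$, with equality only if $f(S)\ge2$. With \eqref{eq:step}, it also follows that $\lambda_2\le|T|-2\le f(T)-1$ when $|T|\ge2$. If $|T|\le1$ and $T\ne\{j\}$, then $\lambda_2=0$. Since $f(S)+f(T)\ge1$, both bounds hold whenever $T\ne\{j\}$. If $T=\{j\}$, then $S=N$ and $\lambda_1+\lambda_2\le2$, which suffices when $f(N)\ge3$. Otherwise $f(N)=2$, and $N$ is a star with center $j$. Then $\lambda_1+\lambda_2=1$.

\medskip\noindent{\bf Case 2: every agent has at least two non-neighbors among the other agents.}
We use the \textsc{Independent-Cut-Median} mechanism of~\cite{KV}. It takes a maximal independent set $I$ of $G[N]$, extends it to a maximal independent set $L$ of $G$, and outputs $(g_L(S),g_{V\setminus L}(T))$. It is strategyproof because the domains are fixed. In the present case $|I|\ge2$. The maximality of $L$ gives $\lambda_1\le|S|$. Its independence gives $\lambda_2\le|T|-2$ for $|T|\ge2$, by \eqref{eq:step}, and $\lambda_2\le1$ otherwise. Hence $\lambda_1+\lambda_2\le2n-2$.

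Let $|T|\ge2$ and suppose that $\lambda_1+\lambda_2\ge f(S)+f(T)$. Then $S$ and $T$ are stars, $\lambda_1=|S|$ and $\lambda_2=|T|-2$. A member of $I$ in the star $S$ would give $\lambda_1<|S|$, so $I\subseteq T$. Since $|I|\ge2$, the center of $T$ has a neighbor in $I$ and lies outside $L$. Then $|T|\ge3$ and $\lambda_2=0$, a contradiction.

Now let $|T|\le1$ and $s=|S|\ge n-1$. We need $\lambda_1\le f(S)-2$. The set $S$ is not a star, so $f(S)\ge s\ge2$. Let $h$ be a median of $S$. We are done if $h\in L$, if $h$ has a neighbor in $I\cap S$ (by \eqref{eq:step}), or if $f(S)\ge s+2$. So assume that $h\notin L$, that $f(S)\le s+1$, and that every member of the non-empty set $I\cap S$ is at distance at least $2$ from $h$. We show that $f(S)=s+1$ and that some $y\in I$ has $c(y,S)\le2s$, which suffices.
\begin{itemize}
\item $h\notin S$. Then $f(S)=s+1$, one member $a$ of $S$ is at distance $2$ from $h$, and all other members are adjacent to $h$. So $I=\{a,x\}$, where $x$ is the agent outside $S$. Each member of $S\setminus\{a\}$ is adjacent to $a$ or $x$. Since $S$ is not a star, one of them is adjacent to $x$, and so $d(x,h)\le2$. Thus $d(i,a)+d(i,x)\le4$ for every $i\in S$, and $c(a,S)+c(x,S)\le4s$.
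\item $h\in S$. Then $h$ has a neighbor in $I$, which must be the agent $x$ outside $S$. So the non-neighbors of $h$ among the agents all lie in $S$. This forces $f(S)=s+1$, with exactly two such agents $a,a'$, both at distance $2$. If $x$ has a second neighbor in $S$, then $c(x,S)<f(S)+s=2s+1$. Otherwise, every member of $S\setminus\{h\}$ belongs to or is adjacent to $I\cap S\subseteq\{a,a'\}$. If $I\cap S$ is a single agent, her node costs $s$. If not, $d(i,a)+d(i,a')\le4$ for every $i\in S$, and $c(a,S)+c(a',S)\le4s$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The second statement was proved in Sections~\ref{sec:nohub} and~\ref{sec:hub}. For $n\ge59$ we have $\OPT\ge57$, so it gives a ratio of at most $\frac{25}{13}\cdot\frac{59}{57}=2-\frac7{741}<2-\frac1{115}$. For $3\le n\le58$, Lemma~\ref{lem:small} gives $\SC-\OPT\le\min\{\OPT-1,114\}\le\frac{114}{115}\OPT$. For $n\le2$, \textsc{Serial-Lex} is optimal.
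\end{proof}

\section{Conclusion}
Letting one facility displace the other by a single step gives the optimal deterministic ratio in two settings: $4/3$ on the line with unrestricted approvals, and $3/2$ on trees with active agents. On arbitrary connected graphs it shows that the optimal ratio is bounded away from $2$.

The main open problem is still the exact ratio for arbitrary graphs, which now lies in $[3/2,\,2-1/115]$. Our tree mechanisms use the fact that an agent can pull a median across an edge only towards her own side. This can fail in graphs with cycles, so reaching $3/2$ there appears to need a new idea. It would also be interesting to determine the optimal ratio on trees when agents may approve nothing.

\end{document}
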